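\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Weights of Lelong number one]
{A short proof of the Guan--Zhou theorem on weights of Lelong number one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guan and Zhou proved that if a plurisubharmonic function has Lelong number one and a nontrivial multiplier ideal at a point,
then it has a logarithmic pole along a smooth hypersurface through that point.
We give a short proof, valid in all dimensions at once,
whose only non-elementary ingredient is the Ohsawa--Takegoshi extension theorem in its original form.
\end{abstract}

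\maketitle

\section{Introduction}

Let $u$ be a plurisubharmonic function on a domain $\Omega\subset\mathbb{C}^{n}$,
and write $\nu(u,x_{0})$ for its Lelong number at $x_{0}\in\Omega$.
The multiplier ideal $\mathcal{I}(u)_{x_{0}}$ of Nadel \cite{Nadel} consists of the germs $f\in\mathcal{O}_{x_{0}}$
for which $|f|^{2}e^{-2u}$ is integrable near $x_{0}$.
By a theorem of Skoda \cite{Skoda}, it is the unit ideal whenever $\nu(u,x_{0})<1$.

At the borderline $\nu(u,x_{0})=1$ both behaviours occur.
At the origin of $\mathbb{C}^{n}$, $n\geq2$, the weight $\log|z|$ gives the unit ideal,
while $\log|z_{1}|$ gives the ideal $(z_{1})$.
This leads to the following question.

\begin{Problem}\label{p:main}(see \cite{GZ})
If $\nu(u,x_{0})=1$ and $\mathcal{I}(u)_{x_{0}}\neq\mathcal{O}_{x_{0}}$,
must $\mathcal{I}(u)_{x_{0}}$ be the ideal of a smooth hypersurface?
\end{Problem}

In dimension two, Blel and Mimouni \cite{BM} treated weights that are locally bounded away from $x_{0}$,
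and Favre and Jonsson \cite{FJ} treated arbitrary weights.
Guan and Zhou settled the question in every dimension with the theorem that we reprove here.

\begin{Theorem}\label{t:main}(main theorem, \cite{GZ})
Suppose that $u$ is plurisubharmonic on $\Omega\subset\mathbb{C}^{n}$ and that $\nu(u,x_{0})=1$.
Then $e^{-2u}$ is integrable near $x_{0}$,
unless the set $\{x:\nu(u,x)\geq1\}$ coincides near $x_{0}$ with a smooth complex hypersurface.
\end{Theorem}

There are two proofs in \cite{GZ}.
The first reduces to \cite{BM} through the strong openness theorem \cite{GZopen}.
The second reduces to \cite{FJ} through Berndtsson's openness theorem \cite{Bern}.
Both use Siu's decomposition theorem \cite{Siu}.
Rashkovskii \cite{Rash} obtained another proof by combining the reduction in \cite{GZ} with the Demailly--Pham inequality \cite{DP}.

The work closest to ours is a later paper of Guan and Zhou \cite{GZjump}, continued by Guan \cite{Guan},
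in which Theorem \ref{t:main} becomes a special case of a result on equality in the restriction formula.
There the dimension of the zero set of $\mathcal{I}(u)$ is bounded from below by means of Nadel's coherence theorem,
the Nullstellensatz, strong openness and the Manivel--Demailly form of the extension theorem.
Smoothness then comes from Siu's decomposition.

We proceed in the opposite order and construct the smooth hypersurface first.
One extension from a line gives a coordinate $w$ lying in $\mathcal{I}(\frac32u)_{x_{0}}$.
If $e^{-2u}$ is not integrable, we show that $\mathcal{I}(pu)_{x_{0}}=(w)$ for all $1<p\leq\frac32$.
This gives $e^{pu}\leq C|w|$ with $C$ independent of $p$, and we let $p\to1$.
Since we never pass from $\mathcal{I}(u)$ to $\mathcal{I}(pu)$, no openness theorem is needed.
Since the hypersurface is known in advance, division by $w$ replaces coherence, the Nullstellensatz,
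and Siu's analyticity and decomposition theorems.
The results of \cite{Skoda,BM,FJ,DP} are not used either.

Several of the individual devices are borrowed.
Trading a small loss in the exponent for a negative power of a holomorphic function, as in \eqref{e:split},
is the mechanism of \cite[Section 3]{GZjump}.
A similar splitting occurs in \cite[Proposition 2.1]{GZ} and goes back to Demailly's equisingular approximation.
Extended functions are used as coordinates in \cite{Guan}.
The pointwise bound in Step 3 below comes from Demailly's argument in \cite{Dem92}.

Section 2 states the extension theorem and proves three short lemmas, the first two of which are classical.
Section 3 contains the proof of Theorem \ref{t:main} and its equivalent forms, including the answer to Problem \ref{p:main}.

\section{Preparatory results}

We write $\Delta_{r}=\{t\in\mathbb{C}:|t|<r\}$.
Integrals are taken with respect to Lebesgue measure unless another measure is shown.

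\subsection{The $L^{2}$ extension theorem}

\begin{Theorem}\label{t:OT}(Ohsawa--Takegoshi \cite{OT})
For each bounded pseudoconvex domain $D\subset\mathbb{C}^{n}$ there is a constant $C_{D}$ with the following property.
If $\varphi$ is plurisubharmonic on $D$ and $L$ is a complex affine subspace,
then every $f\in\mathcal{O}(L\cap D)$ with $\int_{L\cap D}|f|^{2}e^{-2\varphi}<\infty$
has an extension $F\in\mathcal{O}(D)$ with
$$\int_{D}|F|^{2}e^{-2\varphi}\leq C_{D}\int_{L\cap D}|f|^{2}e^{-2\varphi}.$$
When $L$ is a point, the integral on the right means the value at that point.
\end{Theorem}

Extending the function $1$ to a small ball gives the usual restriction property.

\begin{Remark}\label{r:restr}(see \cite{DK})
Let $\varphi$ be plurisubharmonic near $0\in\mathbb{C}^{n}$, and let $L$ be a complex linear subspace.
If $e^{-2\varphi}|_{L}$ is integrable near $0$ in $L$, then $e^{-2\varphi}$ is integrable near $0$ in $\mathbb{C}^{n}$.
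\end{Remark}

\subsection{Lelong numbers and complex lines}

Let $\sigma$ be the normalized area measure on the unit sphere $S\subset\mathbb{C}^{n}$.
The Lelong number has the equivalent definitions
\begin{equation}\label{e:lelong}
\nu(u,x)=\liminf_{y\to x}\frac{u(y)}{\log|y-x|}
=\lim_{r\to0}\frac{1}{\log r}\int_{S}u(x+ra)\,d\sigma(a).
\end{equation}
It is independent of coordinates, additive in $u$,
and upper semicontinuous in $x$ for the ordinary topology.
These elementary facts can be found in \cite[Chapter III]{Dembook}.
For $n=1$, the number $\nu(u,x)$ is the mass at $x$ of the Riesz measure of $u$.

\begin{Lemma}\label{l:line}(see \cite{Siu})
If $u$ is plurisubharmonic near $0$ and $\nu(u,0)=1$,
then $\nu(u|_{L},0)=1$ for some complex line $L$ through $0$.
\end{Lemma}

\begin{proof}
We may assume $u<0$.
For $a\in S$ put $\nu_{a}=\nu(u|_{\mathbb{C}a},0)$, with $\nu_{a}=\infty$ if $u|_{\mathbb{C}a}\equiv-\infty$ near $0$.
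The first formula in \eqref{e:lelong} gives $\nu_{a}\geq1$.
The second formula, Fatou's lemma and the rotation invariance of $\sigma$ give
$$\int_{S}\nu_{a}\,d\sigma(a)\leq
\liminf_{r\to0}\int_{S}\int_{0}^{2\pi}\frac{u(re^{i\theta}a)}{\log r}\,\frac{d\theta}{2\pi}\,d\sigma(a)=1.$$
Hence $\nu_{a}=1$ for almost every $a$.
\end{proof}

\begin{Lemma}\label{l:one}
If $\psi$ is subharmonic near $0\in\mathbb{C}$ and $\nu(\psi,0)<1$, then $e^{-2\psi}$ is integrable near $0$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the Riesz measure of $\psi$, and take $r$ so small that $\alpha=\mu(\Delta_{r})<1$.
On $\Delta_{r}$, the function $\psi(w)$ is the sum of $\int_{\Delta_{r}}\log|w-\zeta|\,d\mu(\zeta)$ and a harmonic function.
If $\alpha=0$ we are done.
Otherwise Jensen's inequality for the probability measure $\mu/\alpha$ gives
$e^{-2\psi(w)}\leq C\int_{\Delta_{r}}|w-\zeta|^{-2\alpha}d\mu(\zeta)$ near $0$,
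and the right side is locally integrable because $\alpha<1$.
\end{proof}

\subsection{A gain of integrability}

From now on, points of $\mathbb{C}^{n}$ are written $(z,w)\in\mathbb{C}^{n-1}\times\mathbb{C}$.
For $n=2$ and $g=z$, the next lemma is a weak case of the Manivel--Demailly extension theorem used in \cite{GZjump} (see \cite{Man}).
A double cover reduces it to Remark \ref{r:restr}.
What matters is that the exponent of $|g|$ does not depend on $\varphi$.

\begin{Lemma}\label{l:gain}
Let $\varphi$ be plurisubharmonic near $0\in\mathbb{C}^{n}$, $n\geq2$,
and suppose that $e^{-2\varphi(0,\cdot)}$ is integrable near $0\in\mathbb{C}$.
Let $g=g(z)$ be a holomorphic germ vanishing to finite order $m\geq1$ at $0$.
Then $|g|^{-1/m}e^{-2\varphi}$ is integrable near $0\in\mathbb{C}^{n}$.
\end{Lemma}

\begin{proof}
Choose $a\in\mathbb{C}^{n-1}\setminus\{0\}$ and $c>0$ with $|g(ta)|\geq c|t|^{m}$ for small $t\in\mathbb{C}$.
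The plurisubharmonic function $(s,w)\mapsto\varphi(s^{2}a,w)$ equals $\varphi(0,w)$ on $\{s=0\}$.
By the substitution $t=s^{2}$ and Remark \ref{r:restr},
$$\int_{\Delta_{r^{2}}\times\Delta_{r}}|t|^{-1}e^{-2\varphi(ta,w)}
=2\int_{\Delta_{r}\times\Delta_{r}}e^{-2\varphi(s^{2}a,w)}<\infty$$
for small $r$.
Thus $|g|^{-1/m}e^{-2\varphi}$ is integrable near $0$ on the plane $\mathbb{C}a\times\mathbb{C}$.
Now apply Remark \ref{r:restr} to this plane and the plurisubharmonic function $\varphi+\frac{1}{2m}\log|g|$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We first prove the theorem, and then record the description of $u$ and $\mathcal{I}(u)_{x_{0}}$ that the proof provides.

\subsection{Proof of the main theorem}

For $n=1$ the set $\{x:\nu(u,x)\geq1\}$ is discrete and there is nothing to prove, so let $n\geq2$.
We may take $x_{0}=0$ and $u<0$.
Assume that $e^{-2u}$ is not integrable near $0$.

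\medskip
\noindent\textbf{Step 1. Choice of coordinates.}
By Lemma \ref{l:line} we can choose linear coordinates such that
\begin{equation}\label{e:axis}
\nu(u(0,\cdot),0)=1.
\end{equation}
The Riesz measure of $u(0,\cdot)$ then has mass one at $0$,
so $\frac32u(0,w)-\log|w|$ extends to a subharmonic function with Lelong number $\frac12$ at $0$.
By Lemma \ref{l:one}, $|w|^{2}e^{-3u(0,w)}$ is integrable near $0\in\mathbb{C}$.
Theorem \ref{t:OT} gives a holomorphic function $h$ on a small ball about $0$
such that $h(0,w)=w$ and $|h|^{2}e^{-3u}$ is integrable.

The map $(z,w)\mapsto(z,h(z,w))$ is biholomorphic near $0$ and is the identity on $\{z=0\}$.
We take $h$ as the last coordinate and call it $w$ again.
Then \eqref{e:axis} still holds and, since $u<0$,
\begin{equation}\label{e:w}
w\in\mathcal{I}(pu)_{0}\qquad\text{for }1\leq p\leq\tfrac32.
\end{equation}
Put $H=\{w=0\}$.

\medskip
\noindent\textbf{Step 2. For $1<p\leq\frac32$, every $f\in\mathcal{I}(pu)_{0}$ vanishes on $H$.}
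Let $g(z)=f(z,0)$.
As $f-g$ is divisible by $w$, \eqref{e:w} shows that $g\in\mathcal{I}(pu)_{0}$.
In particular $g(0)=0$, because $e^{-2pu}\geq e^{-2u}$ is not integrable near $0$.

Suppose that $g\not\equiv0$.
Let $m\geq1$ be its order at $0$, and set $\varepsilon=\frac{p-1}{2m}\in(0,1)$.
For every $T>0$ we have $1\leq T^{-1}+T^{2m}$.
Taking $T=|g|^{1/m}e^{-2\varepsilon u}$ and multiplying by $e^{-2u}$, we get
\begin{equation}\label{e:split}
e^{-2u}\leq|g|^{-1/m}e^{-2(1-\varepsilon)u}+|g|^{2}e^{-2pu}
\end{equation}
almost everywhere.
By \eqref{e:axis} and Lemma \ref{l:one}, Lemma \ref{l:gain} applies to $\varphi=(1-\varepsilon)u$,
so the first term on the right is integrable near $0$.
So is the second, since $g\in\mathcal{I}(pu)_{0}$.
This contradicts the assumption on $e^{-2u}$. Hence $g\equiv0$.

\medskip
\noindent\textbf{Step 3. The bound $e^{u}\leq C|w|$.}
Fix a polydisc $D=\Delta_{2r}^{n}$ in the new coordinate chart.
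Let $1<p\leq\frac32$, and let $x=(z,w)\in\Delta_{r}^{n}$ be a point with $u(x)>-\infty$.
Theorem \ref{t:OT} with $L=\{x\}$ gives $f\in\mathcal{O}(D)$ such that
$$f(x)=e^{pu(x)},\qquad\int_{D}|f|^{2}\leq\int_{D}|f|^{2}e^{-2pu}\leq C_{D}.$$
By the mean value inequality, $|f|\leq M$ on $\Delta_{r}^{n}$, where $M$ depends only on $D$.
By Step 2 and the identity theorem, $f$ vanishes on $H\cap D$.
The Schwarz lemma in the last variable therefore gives
$e^{pu(x)}=|f(x)|\leq M|w|/r$.
Letting $p\to1$, we obtain
\begin{equation}\label{e:bound}
e^{u}\leq\frac{M}{r}\,|w|\qquad\text{on }\Delta_{r}^{n},
\end{equation}
the inequality being trivial where $u=-\infty$.

\medskip
\noindent\textbf{Step 4. Conclusion.}
The function $v=u-\log|w|$ is plurisubharmonic on $\Delta_{r}^{n}\setminus H$ and bounded above by \eqref{e:bound},
so it extends plurisubharmonically across $H$.
The identity $u=\log|w|+v$ holds also on $H$, where both sides are $-\infty$.
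Thus
$$\nu(u,x)=1+\nu(v,x)\quad(x\in H),\qquad\nu(u,x)=\nu(v,x)\quad(x\notin H).$$
In particular $\nu(v,0)=0$, and upper semicontinuity gives $\nu(v,x)<1$ for $x$ near $0$.
Hence $\{x:\nu(u,x)\geq1\}$ coincides near $0$ with the smooth hypersurface $H$.
\qed

\subsection{Equivalent forms of Theorem \ref{t:main}}

The same proof yields the other forms of the theorem given in \cite{GZ}, together with the answer to Problem \ref{p:main}.

\begin{Corollary}
For a plurisubharmonic function $u$ with $\nu(u,x_{0})=1$, the following are equivalent:

$(1)$ $e^{-2u}$ is not integrable near $x_{0}$;

$(2)$ $\{x:\nu(u,x)\geq1\}$ is a smooth complex hypersurface near $x_{0}$;

$(3)$ $u=\log|w|+v$ near $x_{0}$, where $w$ is a local coordinate vanishing at $x_{0}$
and $v$ is plurisubharmonic with $\nu(v,x_{0})=0$;

$(4)$ $\mathcal{I}(u)_{x_{0}}=(w)$ for a local coordinate $w$ vanishing at $x_{0}$.
\end{Corollary}

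\begin{proof}
Assume $(1)$.
Step 4 gives $(2)$ and $(3)$.
By \eqref{e:w} and \eqref{e:bound} we have
$(w)\subset\mathcal{I}(u)_{x_{0}}\subset\mathcal{I}(\log|w|)_{x_{0}}=(w)$, which is $(4)$.

Each of $(3)$ and $(4)$ clearly implies $(1)$.
Finally, assume $(2)$, and choose coordinates centred at $x_{0}$ in which the hypersurface is $\{w=0\}$.
For each small $z$, the function $u(z,\cdot)$ is identically $-\infty$ or has Lelong number at least one at $0$.
In both cases $u(z,w)\leq\log|w|+C_{z}$ for small $w$, and $(1)$ follows from Fubini's theorem.
\end{proof}

\end{document}
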